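\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Lie}{Lie}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{construction}{Construction}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fa}{\mathfrak{a}}

\begin{document}
\title{Wild Ramification and the Height of Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the Artin conductor of an abelian variety over a local field in terms of its base change conductor $c$, with no restriction on the ramification. In any dimension, each slope of the Tate module contributes at most $18c$ to the Artin conductor. In residue characteristic $0$ or at least $11$ we obtain the optimal bound $12c$. It follows that, over a function field of arbitrary characteristic, the conductor of an abelian variety of given dimension is at most a constant times its differential height. The proof extends the notion of age to wild automorphisms of N\'eron models.
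\end{abstract}

\maketitle

\section{introduction}

Let $A$ be an abelian variety of dimension $g$ over a complete discretely valued field with perfect residue field of characteristic $p\geq 0$. Two numbers measure how badly $A$ reduces. The \emph{conductor exponent} $f(A)$ is the Artin conductor of the $\ell$-adic Tate module. The \emph{base change conductor} $c(A)$ of Chai \cite{chai} compares the differential forms on the N\'eron model with those on a semistable model. For an elliptic curve with potentially good reduction, the formula of Ogg and Saito \cite{ogg}, \cite{saito} implies
\begin{equation}\label{ogg}
f(A)\leq 12\,c(A).
\end{equation}
For a torus one has $f=2c$, by a theorem of Chai, Yu and de Shalit \cite{chaiyu}. For abelian varieties there can be no such identity, because $c$ is not an isogeny invariant. An account of these matters is given in \cite{hn}.

Inequalities like \eqref{ogg} are needed for a global purpose. If $A$ is defined over the function field of a curve, its conductor $\mathfrak f(A)$ governs the degree of its $L$-function and bounds its Mordell--Weil rank, whereas its size is measured by the differential height $h(A)$; see for instance Hindry--Pacheco \cite{hp}. One therefore wants to know whether
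\begin{equation}\label{global}
\deg \mathfrak f(A)\leq C(g)\,h(A).
\end{equation}
For Jacobians this comes from Noether's formula. When $p>2g+1$ the exponents $f$ are at most $2g$, so only the number of bad places has to be estimated. Over number fields, an estimate for the bad places in terms of the height is due to Pazuki \cite{pazuki}. In characteristic $p\leq 2g+1$, however, the exponent at a single place can be arbitrarily large. One then needs a lower bound for $c(A)$ that grows with the Swan conductor, and we have not found one in the literature for general abelian varieties.

In the tame case the answer is governed by eigenvalues. The inertia group acts on the semistable reduction through a cyclic group, and $c(A)$ is the \emph{age} of a generator acting on the cotangent space (see \cite{edixhoven}, \cite{hn}). Lower bounds for such ages go back to Tai \cite{tai}; for degenerating complex curves the optimal one is \cite[Theorem 1.1]{lutan}. A wild automorphism has no useful eigenvalues, and it may even act trivially on the cotangent space.

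In this note we treat the wild case. Write $m_u$ for the dimension of the part of the Tate module of slope $u$, so that this part contributes $(1+u)m_u$ to $f(A)$. Theorem \ref{main} asserts that
\begin{equation}\label{intro}
(1+u)\,m_u\leq 18\,c(A)\qquad\text{for every } u,
\end{equation}
and that $18$ can be replaced by $12$ unless $u>0$ and $p\leq 7$. The constants depend neither on the dimension nor on the field, which may have equal or mixed characteristic. From \eqref{intro} we obtain \eqref{global} in every characteristic, together with the Northcott property of the differential height over global function fields (Corollary \ref{cor}). We do not determine the best constant in \eqref{intro} for $p\leq 7$, nor the best growth of $C(g)$.

The proof has two steps. We first attach an age to each piece of the special fibre of a N\'eron model, and we bound the sum of these ages by $c(A)$ using an interpolation determinant, in the manner of \cite{bp}. For linear representations, a wild analogue of the age was introduced by Wood and Yasuda \cite{wy}; ours also takes nonlinear terms into account. We then bound the ages from below with divided differences on the Galois orbit of a uniformizer. Their nodes are evenly distributed in the orbit, as in the $P$-orderings of Bhargava \cite{bhargava}. This choice is what makes the upper numbering appear in the estimate, in place of the much smaller lower numbering.

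\section{The slopes of an abelian variety and their ages}

Let $K$ be a complete discretely valued field with algebraically closed residue field $k$ of characteristic $p\geq 0$. The case of a perfect residue field reduces to this one by unramified base change. The valuation $v$ is normalized by $v(K^*)=\mathbb Z$, and the same normalization is kept on all finite extensions of $K$.

Let $A$ be an abelian variety of dimension $g$ over $K$. For a finite separable extension $M/K$, we denote by $\cA_M$ the N\'eron model of $A\otimes M$, and by
\[
\iota\colon \cA_K\otimes\cO_M\longrightarrow \cA_M
\]
the morphism that extends the identity of the generic fibre. The number $v(\det\Lie\iota)$ does not decrease when $M$ is enlarged, and it is constant once $A\otimes M$ is semistable. This final value is $c(A)$. In particular
\begin{equation}\label{cm}
v(\det\Lie\iota)\leq c(A)\qquad\text{for every } M.
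\end{equation}

Fix a prime $\ell\neq p$ and put $V=V_\ell(A)$. By the semistable reduction theorem \cite{sga}, an element $\tau$ of the absolute Galois group of $K$ acts on $V$ as $\rho(\tau)(1+t_\ell(\tau)N)$. Here $t_\ell$ is the $\ell$-adic tame character, $\rho$ is a representation with finite image $\Gamma=\Gal(L/K)$, and $N$ is an endomorphism that commutes with $\rho$ and has square zero. We let $\Gamma$ act on $V$ through $\rho$. Let $\Gamma^u$ be the ramification groups in the upper numbering, and write $\Gamma^{u+}=\Gamma^{u+\epsilon}$ for small $\epsilon>0$. For $u\geq 0$ we define
\[
m_u:=\dim V^{\Gamma^{u+}}-\dim V^{\Gamma^u},
\]
and we call $u$ a \emph{slope} of $A$ if $m_u>0$. The conductor exponent is then
\begin{equation}\label{conductor}
f(A)=t+\sum_{u\geq 0}(1+u)\,m_u,\qquad t:=\dim N(V^\Gamma).
\end{equation}
The integer $t$ is the toric rank of the special fibre of $\cA_K$, as is recalled in the proof of Proposition \ref{dimension}.

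We shall use one formula from ramification theory. Let $M/K$ be a nontrivial finite Galois extension with group $G$ and uniformizer $z$. Put $i(\sigma)=v(\sigma z-z)$, and let $i_0$ be the maximum of $i(\sigma)$ for $\sigma\neq1$. By \cite[IV, \S3, Lemma 3]{serre}, the largest upper break $u$ of $G$ satisfies
\begin{equation}\label{herbrand}
1+u=\sum_{\sigma\in G}\min\,(i(\sigma),i_0),
\end{equation}
and $G^u=\{\sigma\mid i(\sigma)\geq i_0\}$.

\begin{construction}\label{pieces}
Fix a slope $u$ of $A$. Let $M$ be the fixed field of $\Gamma^{u+}$, and put $G=\Gal(M/K)$ and $H=G^u$. Thus $u$ is the largest upper break of $G$. If $u=0$, then $H=G$ is cyclic of order invertible in $k$. If $u>0$, then $H$ is an elementary abelian $p$-group.

The group $G$ acts semilinearly on $\cA_M$, and $\iota$ is equivariant. Hence $G$ acts by $k$-automorphisms on the identity component $\cG$ of the special fibre of $\cA_M$. The group $\cG$ is an extension of an abelian variety by the product of a torus and a unipotent group. We cut the torus and the abelian variety into isotypic parts, using integral multiples of the idempotents of $\mathbb Q[H]$. This gives a chain
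\[
0=\cG_0\subset\cG_1\subset\dots\subset\cG_r=\cG
\]
of smooth connected $H$-stable subgroups, in which every quotient $B_j=\cG_j/\cG_{j-1}$ is of one of two kinds. Either $B_j$ is unipotent, or it is a torus or an abelian variety on which $H$ acts through a cyclic group $\langle\sigma\rangle$ of some order $n$, with $\Phi_n(\sigma)=0$ in $\operatorname{End}(B_j)$. Here $\Phi_n$ is the cyclotomic polynomial. We say that $B_j$ is \emph{twisted} if it is of the second kind and $n>1$.
\end{construction}

The following is a standard consequence of Grothendieck's orthogonality theorem.

\begin{proposition}\label{dimension}
The dimensions of the twisted $B_j$ add up to $m_u/2$.
\end{proposition}

\begin{proof}
Put $W=V^{\Gamma^{u+}}$. The vectors of $V$ fixed by the absolute Galois group of $M$ form the subspace $W_0=W\cap\ker N$, and reduction identifies $W_0$ equivariantly with $V_\ell(\cG)$. Choose a polarization of $A$ over $K$. Its Weil pairing is $\rho$-invariant, hence nondegenerate on $W$, and $N$ is skew for it. The orthogonality theorem \cite[IX, 2.4]{sga} says that the Tate module of the maximal torus $T$ of $\cG$ is $W_0\cap W_0^\perp$. Since $N^2=0$, this is $NW$. (The same argument over $K$ identifies $t$ with the toric rank.)

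Now $N$ induces a $G$-isomorphism $W/W_0\cong NW$. As a representation of $H$, the space $W$ is therefore the sum of two copies of $V_\ell(T)$ and one copy of the Tate module of the abelian quotient of $\cG$. The number $m_u=\dim W-\dim W^H$ is the dimension of the nontrivial isotypic components, and the claim follows.
\end{proof}

\begin{construction}\label{age}
Keep the notation of Construction \ref{pieces}. Let $R$ be the completed local ring of $\cA_M$ at the origin of the special fibre. The corresponding ring for $\cA_K$ is $\cO_K[[T_1,\dots,T_g]]$, where the $T_i$ vanish on the zero section. We have a homomorphism of $\cO_M$-algebras
\[
\iota^*\colon R\longrightarrow S:=\cO_M[[T_1,\dots,T_g]],
\]
which is equivariant when $G$ acts on $S$ through the coefficients. For $P\in R$, let $\nu(P)$ be the least valuation of a coefficient of $\iota^*P$, and let $\overline P$ be the image of $P$ in $\overline R=R\otimes k=\widehat\cO_{\cG,0}$. For real $w\geq0$, the set
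\[
\fa_w:=\{\overline P\mid P\in R,\ \nu(P)\geq w\}
\]
is an ideal of $\overline R$, and $\fa_0=\overline R$.

The completed local ring $\overline R_j$ of $\cG/\cG_{j-1}$ at the origin is an $H$-stable subring of $\overline R$. Restriction gives an equivariant surjection $\overline R_j\to\widehat\cO_{B_j,0}$. We write $\fa_w(B_j)$ for the ideal that is the image of $\fa_w\cap\overline R_j$. The \emph{age} of $B_j$ is
\begin{equation}\label{defage}
a(B_j):=\sup\ \sum_{i=1}^{\dim B_j}\frac{w_i}{n_i}\ \geq 0.
\end{equation}
The supremum is taken over all regular systems of parameters $(x_i)$ of $\widehat\cO_{B_j,0}$, integers $n_i\geq1$ and real numbers $w_i\geq 0$ such that $x_i^{n_i}\in\fa_{w_i}(B_j)$ for all $i$.

Elements of these ideals are produced as follows. Let $\Delta=\sum\lambda_\sigma\sigma$ be a combination of elements of $G$ with coefficients in $\cO_M$. Suppose that $v(\Delta y)\geq w$ for all $y\in\cO_M$, and that the reduction $\overline\Delta$ lies in $k[H]$. For $P\in R$, the series $\iota^*(\Delta P)$ is obtained by applying $\Delta$ to each coefficient of $\iota^*P$, so $\nu(\Delta P)\geq w$. Thus $\overline\Delta\,\overline R\subset\fa_w$, and therefore
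\begin{equation}\label{operator}
\overline\Delta\,\widehat\cO_{B_j,0}\subset\fa_w(B_j)\qquad\text{for all } j.
\end{equation}
\end{construction}

\begin{proposition}\label{determinant}
We have $\sum_j a(B_j)\leq c(A)$.
\end{proposition}

\begin{proof}
For each $j$ choose parameters and numbers as in \eqref{defage}, and lift the parameters to $\overline R_j$. The map $\cG/\cG_{j-1}\to\cG/\cG_j$ is smooth with fibre $B_j$. So the lifts together form a regular system of parameters $x_1,\dots,x_g$ of $\overline R$, and $\overline R_j$ is the power series ring in the variables that belong to $B_j,\dots,B_r$. We have to prove that $\sum_{i=1}^g w_i/n_i\leq c(A)$.

Order the monomials lexicographically, comparing first the exponents of the variables of $B_r$, then those of $B_{r-1}$, and so on. This is a well-ordering compatible with multiplication. If $x_i$ belongs to $B_j$, there is an element of $\fa_{w_i}\cap\overline R_j$ that restricts to $x_i^{n_i}$ on $B_j$. All its other monomials involve a variable of $B_{j+1},\dots,B_r$. Hence there is $P_i\in R$ with $\nu(P_i)\geq w_i$ such that the least monomial of $\overline P_i$ is $x_i^{n_i}$.

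Let $J\subset R$ be the ideal of the zero section, and lift $x_i$ to $X_i\in J$. Then $R=\cO_M[[X_1,\dots,X_g]]$ and $J=(X_1,\dots,X_g)$. For $\alpha\in\mathbb N^g$ put
\[
P_\alpha=\prod_{i=1}^g P_i^{\lfloor\alpha_i/n_i\rfloor}\,X_i^{\alpha_i-n_i\lfloor\alpha_i/n_i\rfloor}.
\]
The least monomial of $\overline P_\alpha$ is $x^\alpha$. Given an integer $D$, the coefficients of $x^\beta$ in $\overline P_\alpha$, for $|\alpha|,|\beta|<D$, therefore form an invertible triangular matrix. So the $P_\alpha$ with $|\alpha|<D$ are a basis of the free $\cO_M$-module $R/J^D$.

We compute in two ways the valuation of the determinant of
\[
\iota^*\colon R/J^D\longrightarrow S/(T_1,\dots,T_g)^D.
\]
Put $\Sigma_D=\sum_{|\alpha|<D}\alpha_i=\binom{D+g-1}{g+1}$, which is independent of $i$. The map respects the filtrations by degree, and on the graded pieces it induces the symmetric powers of the transpose of $\Lie\iota$. Its determinant thus has valuation $\Sigma_D\,v(\det\Lie\iota)$. On the other hand, all coefficients of $\iota^*P_\alpha$ have valuation at least $\sum_i\lfloor\alpha_i/n_i\rfloor w_i$. With \eqref{cm}, this gives
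\[
\Sigma_D\,c(A)\ \geq\ \sum_{|\alpha|<D}\sum_i\Big\lfloor\frac{\alpha_i}{n_i}\Big\rfloor w_i\ \geq\ \Sigma_D\sum_i\frac{w_i}{n_i}-\binom{D+g-1}{g}\sum_i w_i.
\]
Divide by $\Sigma_D$ and let $D\to\infty$.
\end{proof}

\section{The lower bound for the age}

By the two propositions above, a lower bound for the age of a twisted piece in terms of its dimension gives a lower bound for $c(A)$. This leads to our main result.

\begin{theorem}\label{main}
Every slope $u$ of $A$ satisfies $(1+u)\,m_u\leq\kappa\,c(A)$, where $\kappa=12$ if $u=0$, and for $u>0$
\[
\kappa=\begin{cases}
16 & \text{if } p=2,\\
18 & \text{if } p=3,\\
50/3 & \text{if } p=5,\\
8p/(p-3) & \text{if } p\geq 7.
\end{cases}
\]
\end{theorem}

\noindent In all cases $\kappa\leq18$, and $\kappa\leq 12$ if $p=0$ or $p\geq11$.

Each $m_u$ is even by Proposition \ref{dimension}. Hence the number $s$ of distinct slopes is at most $g$, and every slope satisfies $1+u\leq 9\,c(A)$. Summing over the slopes in \eqref{conductor}, we get
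\begin{equation}\label{sum}
f(A)\ \leq\ t+18\,s\,c(A)\ \leq\ t+18\,g\,c(A).
\end{equation}

Now let $F$ be the function field of a smooth projective curve over a perfect field $k_0$. For an abelian variety $A$ over $F$, let $f_x$, $t_x$, $c_x$ be the local invariants at a closed point $x$ of the curve. The conductor has degree $\deg\mathfrak f(A)=\sum f_x\deg x$. The differential height $h(A)$ is the degree of the line bundle of invariant top forms on the N\'eron model. All degrees are taken over $k_0$.

\begin{corollary}\label{cor}
There is a constant $C(g)$, depending only on $g$, such that every abelian variety $A$ of dimension $g$ over $F$ satisfies
\[
\deg\mathfrak f(A)\leq C(g)\,h(A).
\]
If $k_0$ is finite, there are only finitely many $F$-isomorphism classes of such $A$ with $h(A)$ below a given bound.
\end{corollary}

\begin{proof}
Apart from \eqref{sum}, the argument is the classical one of Zarhin and Moret-Bailly \cite{mb}. Take $n\in\{3,4\}$ invertible in $k_0$ and put $F'=F(A[n],\mu_n)$. The degree $[F':F]$ is bounded in terms of $g$, and $A\otimes F'$ is semistable \cite[IX, 4.7]{sga}. With $h_{st}=h(A\otimes F')/[F':F]$, the definition of $c_x$ gives
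\begin{equation}\label{height}
h(A)=h_{st}+\sum_x c_x\deg x.
\end{equation}

The variety $A'=(A\times A^\vee)^4$ has a principal polarization. A semistable abelian variety has the same height as its dual \cite[Chapter IX]{mb}, so $A'\otimes F'$ has height $8[F':F]h_{st}$. It also has a level $n$ structure. It thus defines a map from the curve of $F'$ to the minimal compactification of the Siegel moduli scheme of genus $4\cdot 2g$ and level $n$. By \cite[V.2]{fc}, this compactification is projective over $\mathbb Z[1/n,\mu_n]$, and the Hodge line bundle $\omega$ is ample on it. The pullback of $\omega$ has degree $8[F':F]h_{st}$, and the places of bad reduction are sent to the boundary.

Choose $m>0$, depending only on $g$, such that the ideal sheaf of the boundary twisted by $\omega^m$ is globally generated. One of its sections does not vanish identically on our curve, and it vanishes above every $x$ with $t_x>0$. Hence $h_{st}\geq 0$ and
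\[
\sum_x t_x\deg x\leq 8gm\,[F':F]\,h_{st}.
\]
Together with \eqref{sum} and \eqref{height}, this proves the inequality.

Suppose that $k_0$ is finite and that $h(A)$ is bounded. The extension $F'/F$ is unramified where $f_x=0$. At any other $x$ it is either tame, or its upper breaks are at most the largest slope of $A$. By \eqref{herbrand}, its different then has valuation at most $f_x$, in the normalization of $F$. So the degree of $F'/F$ and the degree of its discriminant are bounded, and by Hermite's theorem for function fields there are finitely many possibilities for $F'$.

For each of them, $A'\otimes F'$ gives a point of bounded height on a fine moduli scheme, so it has finitely many possibilities. An abelian variety has finitely many abelian subvarieties up to isomorphism \cite{loz}, so the same holds for $A\otimes F'$. Finally, $A\otimes F'$ has finitely many $F'/F$-forms, because a finite group has finite first cohomology with values in an arithmetic group \cite{bs}.
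\end{proof}

For the proof of Theorem \ref{main} we need operators to which \eqref{operator} applies. The obvious candidate is $\sigma-1$ for $\sigma\in H$, but it only gives $w=i_0$, and $i_0$ may be far smaller than $u$. The next lemma corrects it by small multiples of the elements outside $H$.

\begin{lemma}\label{differences}
Let $M/K$ be a finite Galois extension with group $G$ and largest upper break $u>0$, and let $H=G^u$. For $1\leq n\leq p-1$ there is a combination $\Delta_n$ of elements of $G$, with coefficients in $\cO_M$, such that:
\begin{enumerate}
\item[(i)] $v(\Delta_n y)\geq n(1+u)/p$ for all $y\in\cO_M$;
\item[(ii)] $\overline\Delta_n\in k[H]$;
\item[(iii)] for every quotient $\langle\sigma\rangle$ of $H$ of order $p$, the image of $\overline\Delta_n$ in $k[\langle\sigma\rangle]$ is $(\sigma-1)^n$ times a unit.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of \eqref{herbrand}, and we put $q=|H|$. We have $v(\tau z-\tau'z)=i(\tau^{-1}\tau')$. For $\tau\notin H$, the number $i(\tau)$ is less than $i_0$ and depends only on the coset $\tau H$. Let $\theta$ be the sum of these numbers over the nontrivial cosets. Then \eqref{herbrand} reads
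\[
1+u=q\,(i_0+\theta).
\]

Put $j=nq/p$, so that $j<q$. Choose a subset $\Omega\subset G$ with $j+1$ elements in $H$ and $j$ elements in every other coset. For $\tau\in\Omega$ let
\[
\pi_\tau=\prod_{\tau'\in\Omega\setminus\{\tau\}}(\tau z-\tau'z).
\]
Counting the factors coset by coset, we find
\begin{equation}\label{valuations}
v(\pi_\tau)=\begin{cases}
j\,(i_0+\theta) & \text{if }\tau\in H,\\
j\,(i_0+\theta)-i_0+i(\tau) & \text{if }\tau\notin H.
\end{cases}
\end{equation}
Take $\gamma\in\cO_M$ of valuation $j(i_0+\theta)=n(1+u)/p$, and define
\[
\Delta_n=\sum_{\tau\in\Omega}\frac{\gamma}{\pi_\tau}\,\tau .
\]
By \eqref{valuations}, the coefficients are units for $\tau\in H$, and they lie in the maximal ideal for $\tau\notin H$. This proves (ii).

The sum $\sum_\tau(\tau z)^l/\pi_\tau$ is the divided difference of the polynomial $Z^l$ at the nodes $\tau z$. It is zero for $l<|\Omega|-1$, and otherwise it is a complete symmetric polynomial in the nodes. So it lies in $\cO_M$. Since $\cO_M=\cO_K[z]$ and $\Delta_n$ is $\cO_K$-linear, (i) follows.

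Fix $\eta\in M$ of valuation $i_0$. For $\tau\in H$, let $b(\tau)\in k$ be the reduction of $(\tau z-z)/\eta$. As $u>0$, the map $b\colon H\to k$ is an injective homomorphism \cite[IV, \S2]{serre}. For $\tau\in H$ and $\tau'\notin H$, the quotient $(\tau z-\tau'z)/(z-\tau'z)$ reduces to $1$. Hence, up to a nonzero scalar,
\[
\overline\Delta_n=\sum_{\tau\in\Omega\cap H}\mu_\tau\,\tau,\qquad
\mu_\tau=\prod_{\tau'\in(\Omega\cap H)\setminus\{\tau\}}\big(b(\tau)-b(\tau')\big)^{-1}.
\]
This is a divided difference with $j+1$ nodes. So for $Q\in k[Y]$ of degree at most $j$, the sum $\sum\mu_\tau Q(b(\tau))$ is the coefficient of $Y^j$ in $Q$.

Write the given quotient as $\tau\mapsto\sigma^{\chi(\tau)}$, with $\chi\colon H\to\mathbb F_p$ surjective. The polynomial $\prod_{\tau\in\ker\chi}(Y-b(\tau))$ is additive of degree $q/p$, and a nonzero scalar multiple $E$ of it satisfies $\chi=E\circ b$. For $0\leq l\leq p-1$, the coefficient of $(\sigma-1)^l$ in the image of $\overline\Delta_n$ is
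\[
\sum_\tau\mu_\tau\binom{E(b(\tau))}{l}.
\]
The polynomial $\binom{E(Y)}{l}$ has degree exactly $lq/p$. So this coefficient vanishes for $l<n$ and is nonzero for $l=n$, which is (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $B$ be a twisted piece in Construction \ref{pieces}. Put $d=\dim B$ and $\cO=\widehat\cO_{B,0}$. By Propositions \ref{dimension} and \ref{determinant}, it is enough to show that
\begin{equation}\label{goal}
a(B)\geq\frac{2d\,(1+u)}{\kappa}.
\end{equation}

Suppose first that $u=0$. Then $M=K(z)$, where $z^e$ is a uniformizer of $K$ and $e=|G|$. A generator $\sigma$ of $G$ acts by $\sigma z=\zeta z$, with $\zeta\in K$ a primitive $e$-th root of unity. For $0\leq l<e$, the projector $\frac1e\sum_{i=0}^{e-1}\zeta^{-li}\sigma^i$ maps $\cO_M$ onto $z^l\cO_K$. Choose parameters $x_1,\dots,x_d$ of $\cO$ with $\sigma x_i=\overline\zeta^{\,l_i}x_i$ and $0\leq l_i<e$. By \eqref{operator} we have $x_i\in\fa_{l_i/e}(B)$, so $a(B)\geq\sum l_i/e$.

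Let $n>1$ be the order of $\sigma$ on $B$. The cotangent space of $B$ is a subspace of $H^1_{dR}(B)$ if $B$ is an abelian variety, and it is the character lattice tensored with $k$ if $B$ is a torus. In both cases the characteristic polynomial of $\sigma$ on it divides the image of $\Phi_n^{2d/\varphi(n)}$ in $k[Y]$. Consider the list of the $2d$ reduced fractions with denominator $n$ in $(0,1)$, each repeated $2d/\varphi(n)$ times. The numbers $l_i/e$ are $d$ entries of this list. The list is symmetric about $1/2$, so its $d$ smallest entries add up to $d\xi$, where $\xi$ is the mean of $\min(y,1-y)$ over the reduced fractions $y$. Now
\[
\prod_y 2\sin\pi y=\Phi_n(1)\geq1,
\]
and $\log\sin$ is concave. Therefore $2\sin\pi\xi\geq 1$, that is, $\xi\geq1/6$. This proves \eqref{goal} with $\kappa=12$.

Suppose from here on that $u>0$, and put $w=(1+u)/p$. The group $H$ acts on $B$ through a quotient $\langle\sigma\rangle$ of order $p$. Lemma \ref{differences} and \eqref{operator} give
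\begin{equation}\label{ideals}
(\sigma-1)^n\,\cO\subset\fa_{nw}(B)\qquad\text{for } 0\leq n\leq p-1.
\end{equation}
In particular, $\fa_w(B)$ contains the ideal $I$ generated by the elements $\sigma x-x$ for $x\in\cO$. This is the ideal of the fixed scheme $B^\sigma$ at the origin.

Since $\Phi_p(\sigma)=0$, the $(p-1)$-th power of the endomorphism $\sigma-1$ of $B$ is $p$ times an automorphism. Multiplication by $p$ is an isogeny of degree at most $p^{2d}$. Hence $B^\sigma$ is a finite group scheme of order at most $p^{2d/(p-1)}$. By the structure theorem for finite connected group schemes over a perfect field \cite[14.4]{waterhouse},
\[
\cO/I\cong k[y_1,\dots,y_\beta]/\big(y_1^{p^{e_1}},\dots,y_\beta^{p^{e_\beta}}\big)
\]
with all $e_i\geq 1$. Lift the $y_i$ to $x_1,\dots,x_\beta\in\cO$, and complete these to a regular system of parameters by elements $x_{\beta+1},\dots,x_d$ of $I$. Setting $e_i=0$ for $i>\beta$, we have $x_i^{p^{e_i}}\in\fa_w(B)$ for all $i$. Consequently
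\begin{equation}\label{nonlinear}
a(B)\geq w\sum_{i=1}^d p^{-e_i},\qquad\text{where}\quad\beta\leq\sum_{i=1}^d e_i\leq\frac{2d}{p-1}.
\end{equation}
We conclude according to the value of $p$.

\begin{itemize}
\item For $p=2$, convexity and \eqref{nonlinear} give $a(B)\geq wd/4=d(1+u)/8$.

\item For $p=3$, in the same way $a(B)\geq wd/3=d(1+u)/9$.

\item For $p=5$, we use that $5^{-e}\geq1-4e/5$ for all integers $e\geq0$. Then $a(B)\geq 3wd/5=3d(1+u)/25$.

\item For $p\geq7$, we use all of \eqref{ideals}. The action of $\sigma$ on the cotangent space of $B$ is unipotent. Its space of coinvariants is the cotangent space of $B^\sigma$, so it has $\beta$ Jordan blocks. Let $d_1,\dots,d_\beta\leq p$ be their sizes, and choose elements $x'_1,\dots,x'_\beta$ of the maximal ideal of $\cO$ that generate them. The elements $(\sigma-1)^nx'_i$ with $0\leq n<d_i$ form a regular system of parameters, and they lie in $\fa_{nw}(B)$. By the Cauchy--Schwarz inequality and the bound for $\beta$,
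\[
a(B)\geq w\sum_{i=1}^\beta\binom{d_i}{2}\geq\frac w2\Big(\frac{d^2}{\beta}-d\Big)\geq\frac{p-3}{4p}\,d\,(1+u).
\]
\end{itemize}
In each case this is \eqref{goal}.
\end{proof}

We end with some comments on the constants.

\begin{remark}
The constant in \eqref{intro} cannot be lowered below $12$ for any $p$ and $g$. An elliptic curve $E$ of Kodaira type II has potentially good reduction and a single slope. By the formula of Ogg and Saito, the valuation of its minimal discriminant equals $f(E)$, and it also equals $12\,c(E)$. So $(1+u)m_u=12\,c(A)$ for $A=E^g$. We do not know whether the constant $12$ is valid for wild slopes when $p\leq7$.
\end{remark}

\begin{remark}
Formula \eqref{sum} gives a bound for the whole conductor that is independent of $g$ only when the number of slopes is bounded. For instance, if $A$ has a single slope and $t=0$, then $f(A)\leq18\,c(A)$, and \eqref{ogg} itself holds if moreover $p\geq11$. Lemma \ref{differences} sees one ramification group at a time, and we do not know whether the factor $s$ can be removed from \eqref{sum}.
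\end{remark}

\begin{remark}
The absolute ramification index of $K$ plays no role in the proof. For an abelian variety of dimension $g$ over a number field $F$, let $h$ and $h_{st}$ be the Faltings height and the stable Faltings height, both normalized by the degree. Summing \eqref{sum} over the primes gives
\[
\frac{1}{[F:\mathbb Q]}\sum_{\mathfrak p}(f_{\mathfrak p}-t_{\mathfrak p})\log \mathrm N\mathfrak p\ \leq\ 18\,g\,(h-h_{st}),
\]
uniformly in $F$.
\end{remark}

\end{document}
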